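# A short proof of the characterization of harmonic contact metric structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergara-Diaz and Wood proved that a contact metric structure is harmonic if and only if $\tau(\xi)=\phi\,\delta h$ and the $*$-Ricci curvature of the contact distribution is symmetric. We give a short tensorial proof. It takes the divergence of two first-order identities and one trace of the first Bianchi identity.

## 1. The theorem

Let $(M^{2n+1},\phi,\xi,\eta,\langle\,,\rangle)$ be a contact metric manifold with Levi-Civita connection $\nabla$. Thus $\xi$ is a unit vector field with dual form $\eta$, the endomorphism $\phi$ is skew, and $\phi^2=-P$, where $P=I-\eta\otimes\xi$ is the orthogonal projection onto $\mathcal D=\ker\eta$. Moreover $d\eta=\Phi$, where $\Phi(X,Y)=\langle X,\phi Y\rangle$. Writing $AX=\nabla_X\xi$, this last condition reads, in the usual normalization,
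$$
\langle AX,Y\rangle-\langle AY,X\rangle=2\Phi(X,Y). \tag{1}
$$

Put $h=\frac12L_\xi\phi$ and $J=\phi|_{\mathcal D}$. Let $\bar\nabla=P\nabla$ be the induced connection on $\mathcal D$, with curvature $\bar R(X,Y)=\bar\nabla^2_{X,Y}-\bar\nabla^2_{Y,X}$. We write $(E_j)$ and $(F_j)$ for orthonormal bases of $TM$ and $\mathcal D$, and sum over repeated indices. For a bundle-valued 1-form $\alpha$, put $\operatorname{div}\alpha=(\nabla_{E_j}\alpha)E_j$ and $\delta\alpha=-\operatorname{div}\alpha$. Define
$$
\tau(\xi)=P\,\nabla^*\nabla\xi=-P\operatorname{div}A,\qquad
\tau(J)=[\bar\nabla^*\bar\nabla J,J],\qquad
T(\phi)=(\bar\nabla_{E_j}J)AE_j .
$$

The structure is *harmonic* if
$$
\tau(\xi)+\tfrac12JT(\phi)=0\qquad\text{and}\qquad\tau(J)=0. \tag{H}
$$
For any almost contact metric structure, these are the harmonic section equations for the associated section of the $SO(2n+1)/U(n)$-bundle [VW1]. As in [VW2], they are our starting point.

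The structure is *$H$-contact* if $\tau(\xi)=0$, and *$K$-contact* if $\xi$ is Killing. The $*$-Ricci curvature of $\mathcal D$ is
$$
\bar\rho^*(X,Y)=\langle\bar R(X,F_j)JF_j,JY\rangle,\qquad X,Y\in\mathcal D .
$$

**Theorem** (Vergara-Diaz and Wood [VW2, Theorem 2.1]).

1. *A contact metric structure is harmonic if and only if $\tau(\xi)=\phi\,\delta h$ and $\bar\rho^*$ is symmetric.*
2. *An $H$-contact structure is harmonic if and only if $\delta h=0$ and $\bar\rho^*$ is symmetric.*
3. *A $K$-contact structure is harmonic if and only if $\bar\rho^*$ is symmetric.*

### Previous work

The even-dimensional model is Wood's theorem that a $(1,2)$-symplectic structure is harmonic exactly when its $*$-Ricci tensor is symmetric [W].

In [VW2], most of the work concerns $\tau(J)$ and has three stages. Lemma 2.1 there obtains a symmetry of $\bar\nabla J$ from a four-term identity for $d\Phi$, whose verification is left to the reader. Lemma 2.2 computes $[\bar\nabla^2_{F,F}J+\bar\nabla^2_{JF,JF}J,J]$ by a long calculation with specially extended vector fields and their brackets. Proposition 2.2 then passes from $\bar R$ to the Riemann tensor and back, keeping track of terms quadratic in $h$.

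González-Dávila and Martín Cabrera [GM], and later Martín Cabrera [M], gave harmonicity criteria for much wider classes of almost contact metric structures. Their method uses the minimal $U(n)$-connection, the decomposition of the intrinsic torsion into twelve components, and identities extracted from $d^2\Phi=0$. Their criteria are expressed through the $*$-Ricci tensor of $M$ and these components.

### What is new

The contribution is the proof. Its main point is to write the symmetry of $\bar\nabla J$ as an equality of 1-forms on all of $TM$, in commutator form:
$$
\bar\nabla_{\phi X}J=\tfrac12[\bar\nabla_XJ,J].
$$
The divergence of the left side is a curvature term. The divergence of the right side is exactly $-\frac12\tau(J)$, because its only quadratic term is the commutator of an operator with itself. This eliminates Lemma 2.2 of [VW2]. We then trace the Bianchi identity for $\bar R$ itself, so no terms quadratic in $h$ arise. The proof needs no special frames, no decomposition of the intrinsic torsion and no Weitzenböck formula, and it uses no result of [VW2], [GM] or [M].

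The ingredients have precedents. The facts in Step 1 go back to Olszak [O], and are proved here by the type argument familiar from almost Kähler geometry. Taking the divergence of a Cauchy–Riemann equation is the standard way to prove Lichnerowicz's theorem on the harmonicity of holomorphic maps [L]. The Ricci identity is contracted with $\phi$ in §3 of [GM] and of [M], where it is applied to $\Phi$ on $TM$. Step 4 is the computation of [VW2, Proposition 2.1] in invariant form.

## 2. Proof

We use only the following basic identities of contact metric geometry [B, Chapter 6]:
$$
\nabla_\xi\phi=0,\qquad A\xi=0,\qquad \phi A=P+h,\qquad A\phi=P-h,\qquad h\text{ is symmetric}. \tag{2}
$$
They are also assumed in [VW2], and are derived in the Appendix for completeness. Note that $A$ takes values in $\mathcal D$, and that $(\bar\nabla_XJ)Y=P(\nabla_X\phi)Y$ for $Y\in\mathcal D$. In particular $\bar\nabla_\xi J=0$.

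### Step 1. The first-order identity

We claim that
$$
\bar\nabla_{\phi X}J=\tfrac12[\bar\nabla_XJ,J]\quad(X\in TM),\qquad\qquad P\operatorname{div}\phi=0. \tag{3}
$$

Consider the complex trilinear form $a(X,Y,Z)=\langle(\bar\nabla_XJ)Y,Z\rangle$ on $\mathcal D\otimes\mathbb C$. Its cyclic sum vanishes because $d\Phi=0$. The operator $\bar\nabla_XJ$ anticommutes with $J$, so it exchanges the two eigenspaces of $J$. These eigenspaces are isotropic. Hence $a(X,Y,Z)=0$ when $Y$ and $Z$ lie in different eigenspaces.

If three eigenvectors $X,Y,Z$ do not all have the same eigenvalue, this kills two terms of the cyclic sum, and therefore the third as well. So $a$ vanishes on eigenvectors unless all three eigenvalues agree. It follows that $a(JX,Y,Z)=a(X,JY,Z)$, that is,
$$
\bar\nabla_{JX}J=(\bar\nabla_XJ)J=\tfrac12[\bar\nabla_XJ,J]\qquad(X\in\mathcal D).
$$
For $X=\xi$, both sides of the first identity in (3) vanish.

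The last display also gives $(\bar\nabla_{JX}J)JX=-(\bar\nabla_XJ)X$. Thus the trace $P\operatorname{div}\phi=(\bar\nabla_{F_j}J)F_j$ changes sign when computed in the basis $(JF_j)$, so it is zero.

### Step 2. Its divergence

Let $s$ be a section of any vector bundle with connection over $M$, and suppose $\nabla_\xi s=0$. Writing $R$ for the curvature of that bundle, we have
$$
\operatorname{div}\,(X\mapsto\nabla_{\phi X}s)=\nabla^2_{E_j,\phi E_j}s+\nabla_{\operatorname{div}\phi}\,s=\tfrac12R(E_j,\phi E_j)s. \tag{4}
$$
The second equality holds because $\phi$ is skew and $\operatorname{div}\phi$ is a multiple of $\xi$.

Let $\bar K=\frac12\bar R(F_j,JF_j)$, a skew endomorphism of $\mathcal D$. Take the divergence of the first identity in (3), using (4) with $s=J$ on the left:
$$
[\bar K,J]=\tfrac12[\bar\nabla^2_{E_j,E_j}J,J]+\tfrac12[\bar\nabla_{E_j}J,\bar\nabla_{E_j}J]=-\tfrac12\tau(J). \tag{5}
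$$

### Step 3. The Bianchi identity

For a section $Z$ of $\mathcal D$ we have $\bar\nabla_YZ=\nabla_YZ+\langle AY,Z\rangle\xi$. Differentiating again gives the Gauss equation
$$
\bar R(X,Y)Z=PR(X,Y)Z+\langle AY,Z\rangle AX-\langle AX,Z\rangle AY, \tag{6}
$$
where $R$ is now the Riemann tensor. Sum cyclically over $X,Y,Z\in\mathcal D$. The first Bianchi identity and (1) give
$$
\sum_{\rm cyc}\bar R(X,Y)Z=2\sum_{\rm cyc}\Phi(Y,Z)\,AX .
$$
Put $Y=F_j$, $Z=JF_j$ and sum over $j$. Changing the basis to $(JF_j)$ shows that $\bar R(JF_j,X)F_j=\bar R(X,F_j)JF_j$. We therefore obtain
$$
2\bar R(X,F_j)JF_j+2\bar KX=2(-2n+1+1)\,AX .
$$
Pair this with $JY$, for any $Y\in\mathcal D$, and use $\phi A=P+h$:
$$
\bar\rho^*(X,Y)=\langle J\bar KX,Y\rangle+2(n-1)\langle X+hX,Y\rangle. \tag{7}
$$
The last term is symmetric, and the transpose of $J\bar K$ is $\bar KJ$. So by (5),
$$
\boxed{\ \bar\rho^*(X,Y)-\bar\rho^*(Y,X)=\langle[J,\bar K]X,Y\rangle=\tfrac12\langle\tau(J)X,Y\rangle.\ } \tag{8}
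$$

### Step 4. The divergence of $\phi A=P+h$

Since $A=-\phi(P+h)$ is the product of a skew and a symmetric operator, $\operatorname{tr}A=0$. Hence $\operatorname{div}P=-(\operatorname{tr}A)\xi-A\xi=0$.

Differentiating $\phi\xi=0$ gives $(\nabla_X\phi)\xi=-\phi AX$, so $\langle(\nabla_X\phi)AX,\xi\rangle=\langle AX,\phi AX\rangle=0$. Thus $(\nabla_{E_j}\phi)AE_j$ lies in $\mathcal D$ and equals $T(\phi)$. Consequently
$$
-\delta h=\operatorname{div}(\phi A)=(\nabla_{E_j}\phi)AE_j+\phi\operatorname{div}A=T(\phi)-J\tau(\xi).
$$
In particular $\delta h\in\mathcal D$. Applying $J$ gives $JT(\phi)=-\tau(\xi)-\phi\,\delta h$, that is,
$$
\boxed{\ \tau(\xi)+\tfrac12JT(\phi)=\tfrac12\big(\tau(\xi)-\phi\,\delta h\big).\ } \tag{9}
$$

### Conclusion

Part 1 follows by comparing (8) and (9) with (H). Part 2 follows because $\delta h\in\mathcal D$ and $\phi$ is injective on $\mathcal D$. For part 3, if $\xi$ is Killing then $A$ is skew, so $A=-\phi$ by (1). Then $h=0$ by (2), and $\tau(\xi)=P\operatorname{div}\phi=0$ by (3), so part 2 applies. ∎

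## 3. Consequences

This section is not needed for the Theorem. It shows that Theorems 2.2 and 3.1 of [VW2] also follow quickly.

Let $\rho$ be the Ricci tensor of $M$, and let $\rho^*(X,Y)=\langle R(X,E_j)\phi E_j,\phi Y\rangle$ be its $*$-Ricci tensor.

**Corollary 1.** *A contact metric structure is harmonic if and only if $\rho^*$ is symmetric on $\mathcal D$ and $\rho(\xi,Z)+\rho^*(\xi,Z)=0$ for all $Z\in\mathcal D$. In particular* ([VW2, Theorem 2.2]), *an $H$-contact structure is harmonic if and only if $\rho^*$ is symmetric.*

*Proof.* Put $B=P+h$, so that $\langle AX,JY\rangle=-\langle BX,Y\rangle$. For $X,Y\in\mathcal D$, equation (6) gives
$$
\bar\rho^*(X,Y)-\rho^*(X,Y)=(\operatorname{tr}B)\langle BX,Y\rangle-\langle BX,BY\rangle .
$$
The right side is symmetric. So $\bar\rho^*$ is symmetric exactly when $\rho^*$ is symmetric on $\mathcal D$.

Put $K=\frac12R(E_j,\phi E_j)$. The Bianchi identity, traced as in Step 3, gives $\rho^*(X,Y)=\langle\phi KX,Y\rangle$. Formula (4) with $s=\xi$ gives
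$$
K\xi=\operatorname{div}(A\phi)=\operatorname{div}(P-h)=\delta h .
$$
Hence $\rho^*(\xi,Z)=\langle\phi\,\delta h,Z\rangle$.

By (1), the transpose of $A$ is $A^t=A+2\phi$. Using (3) and $\operatorname{tr}A=0$, we recover a formula of Perrone [P]: for $Z\in\mathcal D$,
$$
\rho(\xi,Z)=\langle(\nabla_{E_j}A)Z-(\nabla_ZA)E_j,E_j\rangle=\langle\operatorname{div}A^t,Z\rangle=-\langle\tau(\xi),Z\rangle .
$$
The first assertion now follows from the Theorem. For the second, $\rho(\xi,Z)=0$ in the $H$-contact case, while $\rho^*(Z,\xi)=0$ always. ∎

**Corollary 2** ([VW2, Theorem 3.1]). *Let $\pi\colon M\to\hat M$ be a Riemannian submersion from a contact metric manifold onto an almost Hermitian manifold $(\hat M,\hat J)$. Suppose that its horizontal distribution is $\mathcal D$ and that $d\pi\circ J=\hat J\circ d\pi$ on $\mathcal D$. Then the contact metric structure is harmonic if and only if $\hat J$ is harmonic, that is, $[\hat\nabla^*\hat\nabla\hat J,\hat J]=0$.*

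*Proof.* Let $X$ be a basic vector field. Then $[\xi,X]$ is vertical and $\eta([\xi,X])=-2\Phi(\xi,X)=0$, so $[\xi,X]=0$. The same holds for the basic field $\phi X$. Hence $h=0$, $A=-\phi$ and $\tau(\xi)=0$, and the first equation of (H) holds by (9).

For basic $X,Y$, the field $\bar\nabla_XY$ is the horizontal lift of $\hat\nabla_{\pi_*X}\pi_*Y$ [ON, Lemma 1]. Since $\bar\nabla_\xi J=0$ and $\nabla_\xi\xi=0$, we have
$$
\bar\nabla^2_{\xi,\xi}J=0,\qquad \bar\nabla^2_{X,X}J=\bar\nabla_X\bar\nabla_XJ-\bar\nabla_{\bar\nabla_XX}J .
$$
So $\tau(J)$ is the lift of $[\hat\nabla^*\hat\nabla\hat J,\hat J]$. ∎

**Remark.** Proposition 2.2 of the preprint [VW2] describes symmetry of $\bar\rho^*$ as equivalent to its $J$-invariance. This side statement, which is not part of the Theorem, needs a correction. Since $h$ anticommutes with $\phi$, equations (5) and (7) give
$$
\bar\rho^*(X,Y)-\bar\rho^*(JX,JY)=\tfrac12\langle\tau(J)X,Y\rangle+4(n-1)\langle hX,Y\rangle .
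$$
The first term on the right is skew and the second is symmetric. Thus $\bar\rho^*$ is $J$-invariant exactly when it is symmetric and $(n-1)h=0$.

## Appendix. The standard identities (2)

Since $|\xi|=1$, we have $A^t\xi=0$. By (1), $A^t=A+2\phi$. Hence $A\xi=0$, $PA=A=AP$ and $\nabla_\xi P=0$.

Substituting $(\nabla_X\phi)\xi=-\phi AX$ into $d\Phi(\xi,\cdot,\cdot)=0$ gives
$$
\nabla_\xi\phi=(\phi A)^t-\phi A=2P-A\phi-\phi A .
$$
The right side is $\mathcal D$-valued and commutes with $\phi$. The left side anticommutes with $\phi$, because $\nabla_\xi(\phi^2)=0$. So both sides vanish. Thus $\nabla_\xi\phi=0$, the operator $\phi A$ is symmetric, and $\phi A+A\phi=2P$.

Finally, $2h=L_\xi\phi=\nabla_\xi\phi+\phi A-A\phi=\phi A-A\phi$. Adding and subtracting gives $\phi A=P+h$ and $A\phi=P-h$, and the first of these shows that $h$ is symmetric.
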